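\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Bsp}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\dd}{\operatorname{domdim}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\sg}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\tu}{\tilde u}
\newcommand{\sN}{\mathcal N}

\begin{document}
\title{Dominant dimensions of $q$-Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
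\maketitle

\begin{abstract}
In \cite{FK} and \cite{FM}, the dominant dimension of the $q$-Schur algebra $S(n,r)$ was computed for $n\geq r$. We will determine it for all $n$ and $r$, over any field. Let $l$ be the quantum characteristic. For $l\leq r\leq n(l-1)$ the answer is $2(j-1)$, where $j\geq0$ is the least integer with $(n-j)(l-j)\leq r-l$. For $r>n(l-1)$ it is zero if $n\geq3$, and we give a separate formula if $n=2$. Moreover, we will show that tensor space has the same endomorphisms over the little $q$-Schur algebra as over $S(n,r)$ exactly when $r\leq n(l-1)$.
\end{abstract}

\section{Introduction}

The dominant dimension of a finite dimensional algebra $A$ is the number of projective terms at the start of the minimal injective resolution of $A$. It measures how closely $A$ is tied to the endomorphism algebra of its projective-injective modules. For the $q$-Schur algebras $S(n,r)$ of Dipper and James \cite{DJ} with $n\geq r$, K\"onig, Slung{\aa}rd and Xi \cite{KSX} derived Schur--Weyl duality from the fact that the dominant dimension is at least two. Fang and Koenig \cite{FK} showed that its exact value controls the range in which the Schur functor preserves cohomology (cf. \cite{KN,HN}). They found the value $2(p-1)$ for classical Schur algebras in characteristic $p$ with $n\geq r\geq p$. Fang and Miyachi \cite{FM} treated the blocks of $q$-Schur algebras, again for $n\geq r$.

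Much less is known for $n<r$, where tensor space need not be projective. The best general result known to us is Fang's theorem \cite{Fang} that a classical Schur algebra has dominant dimension at least two if $r\leq n(p-1)$. De Visscher and Donkin \cite{DVD} constructed a family of projective-injective modules and proved that it is complete for $n=2,3$. Cruz and Erdmann \cite{CE} computed a different invariant for $n=2$, the dominant dimension relative to tensor space.

We will compute $\dd S(n,r)$ in all cases. Let $l$ be the quantum characteristic. The algebra is semisimple if $n=1$ or $r<l$, and then the dominant dimension is infinite. For $r\geq l$ put
\begin{equation}\label{defj}
j(n,r)=\min\{j\geq0\mid (n-j)(l-j)\leq r-l\}.
\end{equation}
Our main result (\ref{small} and \ref{large}) is
$$\dd S(n,r)=\begin{cases}2j(n,r)-2&\text{if } l\leq r\leq n(l-1),\\ 0&\text{if } r>n(l-1)\text{ and } n\geq3.\end{cases}$$
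The remaining case $n=2$ is settled in \ref{two} and \ref{odd}. It is the only case in which the answer depends on the characteristic of the field and not just on $l$.

One step of our argument resembles the method of Du, Fu and Wang \cite{DFW}. They place the little $q$-Schur algebra between the algebras attached to the Frobenius kernel $G_1$ and the Jantzen subgroup $G_1T$, and they compare socles along this chain. For $n=2$ they use the comparison to recognize projective covers. They also sort simple modules according to whether the Schur functor kills them. We carry out a similar socle comparison for every restricted injective module and every $n$. This produces a tensor factorization of certain projective-injective modules, which decides the large degrees. In small degrees it is the restricted simple modules that have projective injective hulls. The additional ingredient needed there is a vanishing theorem for extensions of tilting modules by Frobenius twists.

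The sections are arranged in the following way. Standard facts are collected in \S2, and socles are compared in \S3. The vanishing theorem is proved in \S4. We treat the degrees $r\leq n(l-1)$ in \S5, the larger degrees in \S6, and the case $n=2$ in \S7. In \S8 we find the exact range of Schur--Weyl duality for little $q$-Schur algebras. An Appendix proves the form of the doubling theorem of Fang and Koenig that we use.

In what follows, $k$ is a field of characteristic $p\geq0$, $q\in k^\times$ and $n\geq2$. We assume that $1+q+\cdots+q^{l-1}=0$ for some $l\geq 1$, and we take $l$ minimal. (Otherwise every $S(n,r)$ is semisimple.) The classical case $q=1$, $l=p$ is included. Dominant dimension is unchanged by field extension, so we take $k$ algebraically closed. Modules are finite dimensional.

\section{Quantum linear groups and dominant dimension}

In this section we fix notation. The facts recalled here can be found in \cite{Don96,Don98}, and in \cite{Jan} for $q=1$.

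Let $G=G(n)$ be the quantum general linear group of \cite{DD}, with natural module $V$ and negative Borel subgroup $B$. The $S(n,r)$-modules are the polynomial $G$-modules of degree $r$, and their $\Ext$ groups over $S(n,r)$ and over $G$ agree. Weights are elements of $\mathbb Z^n$, with standard basis $\ep_1,\dots,\ep_n$. For dominant $\la$ we have the simple, induced, Weyl and indecomposable tilting modules $L(\la)$, $\nabla(\la)$, $\Delta(\la)$ and $T(\la)$. If $\la$ is a partition of $r$, then $I(\la)$ and $P(\la)$ denote the injective hull and projective cover of $L(\la)$ over $S(n,r)$. We will use the following facts.

\begin{itemize}
\item[(a)] $S(n,r)$ is quasi-hereditary and has a contravariant duality $M\mapsto M^\circ$ which fixes simple and tilting modules. We have
$$(I(\la):\nabla(\mu))=(P(\la):\Delta(\mu))=[\nabla(\mu):L(\la)].$$
The polynomial tilting modules are the summands of direct sums of modules $\La^{a_1}V\ot\cdots\ot\La^{a_s}V$.

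\item[(b)] $\Ext^i_G(\Delta(\mu),\nabla(\la))$ is $k$ if $i=0$ and $\la=\mu$, and is zero otherwise. The module $(\La^aV)^*\ot\nabla(\ka)$ has a filtration by modules $\nabla(\ka')$ with $\ka-\ka'\in\{0,1\}^n$. Put $H^i(\eta)=R^i\ind_B^Gk_\eta$. Kempf's vanishing theorem and the tensor identity hold, for $G$ and for its parabolic subgroups. For a $G$-module $M$ there is a spectral sequence $\Ext^s_G(M,H^t(\eta))\Rightarrow\Ext_B^{s+t}(M,k_\eta)$.

\item[(c)] For a polynomial $G(n+1)$-module $M$, let $dM$ be the sum of the weight spaces with last coordinate zero. This is a $G(n)$-module. The functor $d$ is exact, commutes with tensor products, and preserves tilting modules. If $\la_{n+1}=0$, it sends $\nabla(\la)$, $\Delta(\la)$ and $P(\la)$ to the corresponding $G(n)$-modules. It kills $\Delta(\la)$ if $\la_{n+1}>0$. If $M$ is filtered by modules $\Delta(\la)$ with $\la_{n+1}=0$, then $\Ext^i_{G(n+1)}(M,N)\cong\Ext^i_{G(n)}(dM,dN)$ for all polynomial $N$.

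\item[(d)] Let $F:G\to\bar G=\mathrm{GL}_n$ be the Frobenius morphism, with kernel $G_1$. Objects attached to $\bar G$ carry a bar. Call $\sg$ \emph{restricted} if $0\leq\sg_a-\sg_{a+1}<l$ for $1\leq a\leq n$, where $\sg_{n+1}=0$. The restricted $L(\sg)$ are exactly the simple $G_1$-modules. A dominant weight is uniquely $\sg+l\nu$ with $\sg$ restricted, it is a partition if and only if $\nu$ is, and $L(\sg+l\nu)\cong L(\sg)\ot\bar L(\nu)^F$. The $G_1$-socle of a $G$-module is a $G$-submodule of the form $\bigoplus_\sg L(\sg)\ot N_\sg^F$, where the $N_\sg$ are $\bar G$-modules. The same holds for the $G_1$-head.
\end{itemize}

\begin{Def}
A simple $S(n,r)$-module $L(\la)$ is \emph{good} if $I(\la)$ is projective, and \emph{bad} otherwise.
\end{Def}

If $L(\la)$ is good, then $I(\la)$ has both a $\nabla$-filtration and a $\Delta$-filtration. So it is tilting, and $I(\la)\cong I(\la)^\circ\cong P(\la)$. The next result is proved in the Appendix. As usual, $\min\varnothing=\infty$.

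\begin{Prop}\label{double}
We have $\dd S(n,r)=2m$, where $m$ is the least integer such that $\Ext^m_G(M,L)\neq0$ for some tilting $S(n,r)$-module $M$ and some bad simple $S(n,r)$-module $L$.
\end{Prop}

\begin{Lem}\label{shift}
Let $(\mathsf E^i)_{i\geq0}$ be a cohomological $\delta$-functor on an abelian category whose objects have finite length. Suppose that every simple object embeds in an object on which $\mathsf E^i$ vanishes for all $i<m$. Then $\mathsf E^i=0$ for $i<m$.
\end{Lem}
\begin{proof}
Use induction on $i$. Let $L\subseteq Z$ be such an embedding and let $i<m$. The exact sequence $\mathsf E^{i-1}(Z/L)\to\mathsf E^i(L)\to\mathsf E^i(Z)$ shows that $\mathsf E^i$ kills simple objects. Hence it kills all objects.
\end{proof}

\section{Restricted injective modules and little $q$-Schur algebras}

In this section we compare socles along the chain
\begin{equation}\label{sandwich}
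u_k(n,r)_1\subseteq\tu_k(n,r)\subseteq s_k(n,r)\subseteq S(n,r)
\end{equation}
of \cite[\S4]{DFW}. Here $\tu_k(n,r)$ is the little and $s_k(n,r)$ the infinitesimal $q$-Schur algebra. (The little $q$-Schur algebra is defined for $q\neq1$, and may be omitted if $q=1$.) Between $S(n,r)$-modules, the $u_k(n,r)_1$-maps are the $G_1$-maps and the $s_k(n,r)$-maps are the $G_1T$-maps.

The first lemma is known \cite{DVD}.

\begin{Lem}\label{resgood}
If $\sg$ is restricted, then $L(\sg)$ is good.
\end{Lem}
\begin{proof}
Let $r=|\sg|$. In rank at least $r$, the Schur functor does not kill $L(\sg)$ \cite[4.4]{Don98}. So $P(\sg)$ is a summand of $V^{\ot r}$ and is tilting. Applying $d$ repeatedly, we see that $P(\sg)$ is tilting in rank $n$. Hence $P(\sg)\cong P(\sg)^\circ\cong I(\sg)$.
\end{proof}

The following comparison was made in \cite[\S8]{DFW} for $\sg=(l-1,1)$ and $\sg=(l-1,2)$. The $G_1$-socle of a polynomial injective module is also described in \cite[\S3]{DG}.

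\begin{Prop}\label{socle}
Let $\sg$ be restricted, of degree $r$.

$(1)$ The $G_1$-socle of $I(\sg)$ and the $G_1$-head of $P(\sg)$ are both $L(\sg)$.

$(2)$ If $C$ is any algebra in \eqref{sandwich} and $M$ is an $S(n,r)$-module, then $\Hom_C(M,I(\sg))=\Hom_G(M,I(\sg))$.
\end{Prop}
\begin{proof}
(1) Write $\soc_{G_1}I(\sg)=\bigoplus_\tau L(\tau)\ot N_\tau^F$. The $G$-socle is $L(\sg)$, so $N_\tau=0$ for $\tau\neq\sg$, and $N_\sg$ has socle $k$. If $\bar L(\nu)$ is a composition factor of $N_\sg$, then $\sg+l\nu$ is a partition of $r$. Thus $\nu$ is a partition of $0$. Since $\Ext^1_{\bar G}(k,k)=0$, we get $N_\sg=k$. The argument for the head is the same, with quotients in place of submodules.

(2) It is enough to treat $G_1$. Let $L(\tau+l\nu)$ be a composition factor of $M$, with $\tau$ restricted. By (1), $\Hom_{G_1}(L(\tau+l\nu),I(\sg))$ is zero unless $\tau=\sg$. In that case $\nu=0$ by degrees, and the space has dimension one. Hence
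$$\dim\Hom_{G_1}(M,I(\sg))\leq[M:L(\sg)]=\dim\Hom_G(M,I(\sg)).\qedhere$$
\end{proof}

\begin{Coro}\label{embed}
Let $\la=\sg+l\nu$ be a partition, with $\sg$ restricted. Then there are $G$-maps
$$P(\la)\twoheadrightarrow P(\sg)\ot\bar P(\nu)^F\quad\text{and}\quad I(\sg)\ot\bar I(\nu)^F\hookrightarrow I(\la).$$
\end{Coro}
\begin{proof}
By \ref{socle}(1), the polynomial module $I(\sg)\ot\bar I(\nu)^F$ has $G_1$-socle $L(\sg)\ot\bar I(\nu)^F$. Its $G$-socle lies in this submodule, and so equals $L(\la)$. In the same way, $P(\sg)\ot\bar P(\nu)^F$ has head $L(\la)$.
\end{proof}

We also record the structure of the symmetric powers $\nabla(r\ep_1)$ (cf. \cite{Th}). The $l$th powers of the generators of the symmetric algebra of $V$ span a copy of $\bar V^F$. The symmetric algebra is free over the subalgebra that they generate. Let $J$ be the ideal that they generate, and let $D^a$ be the degree $a$ part of the quotient by $J$. Filtering by the powers of $J$ gives the following.

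\begin{Lem}\label{sym}
The module $\nabla(r\ep_1)$ has a filtration with sections $D^a\ot\bar\nabla(b\ep_1)^F$, where $a+lb=r$ and $0\leq a\leq n(l-1)$. The section with the least $b$ is a quotient. Each $D^a$ is a nonzero quotient of $\nabla(a\ep_1)$. Its weights have entries less than $l$, so its composition factors are restricted.
\end{Lem}

\section{A vanishing theorem}

In this section we prove the estimate which gives the lower bound for the dominant dimension. For a weight $\eta$, put $\beta_a(\eta)=\eta_a+n-a$.

\begin{Lem}\label{bott}
Let $1\leq a<n$ and $c=\beta_{a+1}(\eta)-\beta_a(\eta)$. If $c=0$, then $H^i(\eta)=0$ for all $i$. If $0<c\leq l$, then $H^i(\eta)\cong H^{i-1}(\eta')$ for all $i$, where $\eta'$ is obtained from $\eta$ by interchanging $\beta_a$ and $\beta_{a+1}$.
\end{Lem}
\begin{proof}
This is the usual rank one argument (\cite[II.5.4]{Jan}, \cite[\S3]{Don96}). Induce first to the minimal parabolic subgroup attached to $a$. If $c=0$, all derived functors vanish on $k_\eta$. If $c>0$, only $R^1\ind k_\eta$ is nonzero, and it has the character of $\ind k_{\eta'}$. For $c\leq l$ the latter module is simple, so the two are isomorphic.
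\end{proof}

Bott's theorem can fail beyond the range of \ref{bott}. A lower bound survives, by the argument familiar from Castelnuovo--Mumford regularity.

\begin{Lem}\label{reg}
Let $\la_1\geq\cdots\geq\la_{n-1}\geq-1$. For $x\in\mathbb Z$ put
$$c(x)=\#\{a<n\mid \la_a+n-a\leq\min(x,l-1)\}.$$
Then $H^i(\la_1,\dots,\la_{n-1},x)=0$ for $i<c(x)$.
\end{Lem}
\begin{proof}
Write $(\la,x)$ for this weight. The numbers $\la_a+n-a$ are distinct and nonnegative, and $\beta_n=x$.

Suppose $x\leq l-1$. We use \ref{bott} to move $x$ to the left past every smaller $\beta_a$. If $x$ equals some $\beta_a$ with $a<n$, all cohomology vanishes. Otherwise there are $c(x)$ steps, and each lowers the cohomological degree by one. This proves the claim.

For $x\geq l$ we use induction on $x$. The $\ep_n$-weight space of $V$ is a $B$-submodule. Multiplication by it in the exterior algebra gives an exact sequence of $B$-modules
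$$0\to k_{(\la,x)}\to V\ot k_{(\la,x-1)}\to\La^2V\ot k_{(\la,x-2)}\to\cdots\to\La^nV\ot k_{(\la,x-n)}\to0.$$
By the tensor identity, $H^i(\la,x)$ is filtered by subquotients of the modules
$$\La^{s+1}V\ot H^{i-s}(\la,x-1-s),\qquad s\geq0.$$
Since $x-1-s\geq l-1-s$, we have $c(x-1-s)\geq c(x)-s$. So these modules vanish for $i<c(x)$.
\end{proof}

For an integer vector $\la$, let $\|\la\|$ be the sum of its positive entries. This is a convex function of $\la$ which is invariant under permutations. Note that $j(n,r)\leq\min(n,l)$.

\begin{Lem}\label{count}
Let $r\geq l$ and let $\la_1\geq\cdots\geq\la_{n-1}$ satisfy $\|\la\|\leq r-l$. Then $\la_a+n-a\leq l-1$ for at least $j(n,r)-1$ indices $a<n$.
\end{Lem}
\begin{proof}
Put $i=j(n,r)-1$. We may assume $i\geq1$. If the claim fails, then $\la_{n-i}+i\geq l$. Hence $\|\la\|\geq(n-i)(l-i)$, and this exceeds $r-l$ by \eqref{defj}.
\end{proof}

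\begin{Thm}\label{vanish}
Let $Y$ be a polynomial $G$-module of degree $a$. Let $N$ be a polynomial $\bar G$-module of degree $b\geq1$, and suppose $a+lb\leq r$. Then, for every polynomial tilting module $M$,
$$\Ext^i_G(M,Y\ot N^F)=0\quad\text{for } i<j(n,r)-1.$$
\end{Thm}
\begin{proof}
Write $j=j(n,r)$. We may assume that $M$ is a tensor product of exterior powers, and we use induction on the number of factors. If $M=k$, all the groups vanish, since $Y\ot N^F$ has positive degree. Let $M=\La^tV\ot M'$. By \ref{shift} we may assume that $Y=\nabla(\ka)$ for a partition $\ka$ of $a$. Then
$$\Ext^i_G(M,Y\ot N^F)\cong\Ext^i_G(M',(\La^tV)^*\ot\nabla(\ka)\ot N^F).$$
By (b), it suffices to show that
\begin{equation}\label{goal}
\Ext^i_G(M',\nabla(\ka')\ot N^F)=0\quad\text{for }i<j-1,
\end{equation}
whenever $\ka'$ is dominant and $\ka-\ka'\in\{0,1\}^n$. If $\ka'_n\geq0$, this holds by induction. So assume $\ka'_n=-1$.

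Let $\mathsf P\supseteq B$ be the parabolic subgroup of type $(n-1,1)$. For $\eta=(\la,x)$ with $\la_1\geq\cdots\geq\la_{n-1}$, put $\nabla_{\mathsf P}(\eta)=\ind_B^{\mathsf P}k_\eta$. The simple $\mathsf P$-modules are the socles of these modules. The weights of $\nabla_{\mathsf P}(\eta)$ have the form $(\la',x)$, with $\la'$ in the convex hull of the permutations of $\la$. By Kempf's theorem and the tensor identity, the group in \eqref{goal} is
$$\Ext^i_{\mathsf P}(M',\nabla_{\mathsf P}(\ka')\ot N^F).$$

Let $\Pi$ be the set of weights $(\la,x)$ such that all entries of $\la$ are at least $-1$, and
$$\text{either}\quad x=-1,\qquad\text{or}\quad x\geq l-1\ \text{ and }\ \|\la\|\leq r-l.$$
Let $\mathcal C$ be the category of $\mathsf P$-modules with all weights in $\Pi$. By convexity, $\mathcal C$ contains $\nabla_{\mathsf P}(\eta)$ for $\eta\in\Pi$.

We claim that $\mathcal C$ contains $\nabla_{\mathsf P}(\ka')\ot N^F$. A weight of this module is $(\la',-1)+l\xi$, where $\la'$ has entries at least $-1$, $\|\la'\|\leq a$, and $\xi\in\mathbb N^n$ has degree $b$. If $\xi_n=0$, the last entry is $-1$. If $\xi_n\geq1$, the last entry is at least $l-1$, and the positive entries among the others sum to at most $a+l(b-1)\leq r-l$. This proves the claim.

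By \ref{shift}, it remains to show that
$$\Ext^i_{\mathsf P}(M',\nabla_{\mathsf P}(\eta))=\Ext^i_B(M',k_\eta)$$
vanishes for $i<j-1$, where $\eta=(\la,x)\in\Pi$ and $\la_1\geq\cdots\geq\la_{n-1}$. If $x=-1$, then $\eta$ is dominant and the group is $\Ext^i_G(M',\nabla(\eta))$. This is zero, because $M'$ is filtered by polynomial Weyl modules and $\eta$ is not a partition. If $x\geq l-1$, then $H^i(\eta)=0$ for $i<j-1$ by \ref{reg} and \ref{count}. The spectral sequence in (b) completes the proof.
\end{proof}

\begin{Coro}\label{goodres}
Assume $r\leq n(l-1)$. Then the head and socle of a tilting $S(n,r)$-module are sums of restricted simple modules. A simple $S(n,r)$-module is good if and only if it is restricted.
\end{Coro}
\begin{proof}
For $r<l$ all partitions of $r$ are restricted. Let $r\geq l$. The hypothesis says that $(n-1)(l-1)>r-l$, so $j(n,r)\geq2$. A simple module which is not restricted has the form $L(\sg)\ot\bar L(\nu)^F$ with $\nu\neq0$. So the first assertion follows from \ref{vanish} with $i=0$, together with duality. Since projective-injective modules are tilting, the second follows from the first and \ref{resgood}.
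\end{proof}

\section{The dominant dimension in degrees at most $n(l-1)$}

We now show that the bound in \ref{vanish} is attained. For a dominant weight $\ka$, we call the integers $\beta_a(\ka)$ the \emph{beads} of $\ka$. Say that $\mu$ is a \emph{jump of $\ka$ of height $h$} if its beads are obtained from those of $\ka$ by moving one bead from a position $y$ to the vacant position $y+l$, and exactly $h$ beads lie strictly between $y$ and $y+l$. Clearly $h\leq\min(n,l)-1$.

\begin{Lem}\label{jump}
For dominant $\ka$ and $\mu$, the group $\Ext^i_G(\Delta(\mu),\nabla(\ka)\ot\bar V^F)$ is $k$ if $\mu$ is a jump of $\ka$ of height $i$, and is zero otherwise.
\end{Lem}
\begin{proof}
The group equals $\Ext^i_B(\Delta(\mu),k_\ka\ot\bar V^F)$. The $B$-module $k_\ka\ot\bar V^F$ has composition factors $k_{\ka+l\ep_a}$ for $1\leq a\leq n$. Apply \ref{bott} to move $\beta_a(\ka)+l$ to the left. If this number is a bead of $\ka$, then $H^*(\ka+l\ep_a)=0$. Otherwise $H^*(\ka+l\ep_a)$ is $\nabla(\mu')$ placed in degree $h$, where $\mu'$ is the corresponding jump and $h$ is its height. Different $a$ give different $\mu'$, so the result follows from (b).
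\end{proof}

\begin{Prop}\label{nonvanish}
Assume $l\leq r\leq n(l-1)$. There are a partition $\ka$ of $r-l$, a tilting $S(n,r)$-module $M$ and an integer $i\leq j(n,r)-1$ such that $\Ext^i_G(M,\nabla(\ka)\ot\bar V^F)\neq0$.
\end{Prop}
\begin{proof}
Write $j=j(n,r)$, so that $j\geq2$.

Suppose first that $j=\min(n,l)$. Take any $\ka$ of degree $r-l$. It has a jump, since its largest bead can be moved. Let $\mu$ be a jump which is minimal in the dominance order, and let $i\leq j-1$ be its height. Apart from one copy of $\Delta(\mu)$, the Weyl factors of $T(\mu)$ have highest weight less than $\mu$. By \ref{jump}, we may take $M=T(\mu)$.

Now suppose that $j<\min(n,l)$. Let $\ka$ be obtained from the rectangle with $n-j$ rows of length $l-j$ by adding $r-l-(n-j)(l-j)$ boxes to the first row. We pass to $G(n+1)$, and put $Z=\nabla(\ka)\ot\bar V^F$, formed in rank $n+1$. In this rank the beads of $\ka$ are $0,1,\dots,j$ together with some numbers greater than $l$. Moving the bead $0$ to $l$ gives a jump $\mu$ of height $j$. It is the only jump whose last entry is positive.

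The module $\nabla(\mu)$ is a quotient of $T(\mu)$, and $r\leq(n+1)(l-1)$. So $\nabla(\mu)$ has a restricted composition factor $L(\sg)$, by \ref{goodres} in rank $n+1$. The projective module $P=P(\sg)$ is tilting by \ref{resgood}, and $(P:\Delta(\mu))\neq0$.

A partition which dominates one with at most $n$ parts has at most $n$ parts itself. Hence there is an exact sequence
$$0\to P'\to P\to P''\to0,$$
where the Weyl factors $\Delta(\la)$ of $P'$ have $\la_{n+1}=0$ and those of $P''$ have $\la_{n+1}>0$. By \ref{jump}, the only factors of $P''$ which contribute to $\Ext^*(P'',Z)$ are the copies of $\Delta(\mu)$, and they contribute only in degree $j$. Thus $\Ext^j(P'',Z)\neq0$. Since $P$ is projective and $j\geq2$, we obtain from (c)
$$0\neq\Ext^j_{G(n+1)}(P'',Z)\cong\Ext^{j-1}_{G(n+1)}(P',Z)\cong\Ext^{j-1}_{G(n)}(dP',dZ).$$
Here $dP'=dP$ is tilting, and $dZ$ is the $G(n)$-module $\nabla(\ka)\ot\bar V^F$. So we may take $M=dP$.
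\end{proof}

\begin{Thm}\label{small}
If $l\leq r\leq n(l-1)$, then $\dd S(n,r)=2j(n,r)-2$.
\end{Thm}
\begin{proof}
By \ref{goodres}, the bad simple modules are those which are not restricted. So the integer $m$ in \ref{double} is at least $j(n,r)-1$, by \ref{vanish}. By (d), no composition factor of $\nabla(\ka)\ot\bar V^F$ is restricted. So $m\leq j(n,r)-1$, by \ref{nonvanish}.
\end{proof}

\begin{Bsp}
(1) If $n\geq r\geq l$, then $j(n,r)=l$, and we recover the known value $2(l-1)$.

(2) Let $n=l=5$. The dominant dimension is $8$ for $r=5$, it is $6$ for $6\leq r\leq8$, it is $4$ for $9\leq r\leq13$, and it is $2$ for $14\leq r\leq20$.
\end{Bsp}

\section{The dominant dimension in degrees greater than $n(l-1)$}

In this section we use the socle comparison of \S3 to find a bad simple quotient of a tilting module.

\begin{Prop}\label{factor}
Let $L(\la)$ be a composition factor of $\nabla(r\ep_1)$. Write $\la=\sg+l\nu$ with $\sg$ restricted, and put $a=|\sg|$ and $b=|\nu|$. Then $a\leq n(l-1)$, and $a\ep_1$ and $b\ep_1$ are weights of $I(\sg)$ and $\bar I(\nu)$ respectively. If $L(\la)$ is good, then
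$$I(\la)\cong I(\sg)\ot\bar I(\nu)^F.$$
\end{Prop}
\begin{proof}
By \ref{sym} and (d), we have $a\leq n(l-1)$, $[\nabla(a\ep_1):L(\sg)]\neq0$ and $[\bar\nabla(b\ep_1):\bar L(\nu)]\neq0$. The assertion about weights follows from (a).

Since $a\ep_1$ is the largest partition of $a$, the module $\Delta(a\ep_1)$ embeds in $P(\sg)$. There is also a nonzero map $\Delta(a\ep_1)\to I(\sg)$. It extends to a map $P(\sg)\to I(\sg)$ which is nonzero on the $a\ep_1$-weight space. In the same way there is a map $\bar P(\nu)\to\bar I(\nu)$ which is nonzero on the $b\ep_1$-weight space.

Assume that $L(\la)$ is good, so that $I(\la)\cong P(\la)$. Combining these two maps with \ref{embed}, we get an endomorphism
$$I(\la)\twoheadrightarrow P(\sg)\ot\bar P(\nu)^F\longrightarrow I(\sg)\ot\bar I(\nu)^F\hookrightarrow I(\la)$$
which is nonzero on the $r\ep_1$-weight space. The module $I(\la)$ is indecomposable and tilting, so it is $T(r\ep_1)$, and this weight space has dimension one. Thus the endomorphism is not nilpotent. Hence it is an automorphism, and the last map is surjective.
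\end{proof}

\begin{Thm}\label{large}
If $n\geq3$ and $r>n(l-1)$, then $\dd S(n,r)=0$.
\end{Thm}
\begin{proof}
Let $L(\la)$ be a simple quotient of $\nabla(r\ep_1)$, and hence of $T(r\ep_1)$. By \ref{double}, it is enough to show that $L(\la)$ is bad. Suppose that it is good, and keep the notation of \ref{factor}. Then $b\geq1$, and $I(\sg)\ot\bar I(\nu)^F$ is tilting.

Restrict to the subgroup $G(n-1)$ on the first $n-1$ coordinates. If $V'$ is its natural module, then $\La^tV$ restricts to $\La^tV'\oplus\La^{t-1}V'$. So polynomial tilting modules restrict to tilting modules. A polynomial $G(n-1)$-module is the direct sum of its homogeneous components. Since $a\ep_n$ is a weight of $I(\sg)$, the restriction of $I(\sg)$ has a trivial summand. Also $d\bar I(\nu)$ is a summand of the restriction of $\bar I(\nu)$.

It follows that $(d\bar I(\nu))^F$ is a tilting $G(n-1)$-module. It has degree $lb$ and has the weight $lb\ep_1$, so $\nabla(lb\ep_1)$ is one of its sections. As $n-1\geq2$, this section has the weight $(lb-1)\ep_1+\ep_2$. But all weights of a Frobenius twist are divisible by $l$. This is a contradiction.
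\end{proof}

Together with \ref{small}, this shows that Fang's bound holds for all $q$ and is sharp.

\begin{Coro}
For $n\geq3$, the following are equivalent:
\begin{itemize}
\item[(1)] $S(n,r)$ has a faithful projective-injective module;
\item[(2)] $\dd S(n,r)\geq2$;
\item[(3)] $r\leq n(l-1)$.
\end{itemize}
\end{Coro}

\section{The case $n=2$}

In this section $n=2$ and $r\geq l$. We replace a weight $\la$ by the integer $\la_1-\la_2$ and suppress powers of the determinant. So the simple $S(2,r)$-modules are the $L(m)$ with $0\leq m\leq r$ and $m\equiv r\pmod2$. Put $l_h=lp^{h-1}$ for $h\geq1$, where only $h=1$ is allowed if $p=0$. Let $F^h$ be the composite of $F$ with $h-1$ classical Frobenius morphisms.

For $0\leq\mu<l_h$, put $Q_h(\mu)=T(2l_h-2-\mu)$. The module $Q_1(\mu)$ is the $G_1$-projective cover of $L(\mu)$. We use the tensor product formula for tilting modules \cite[3.4]{Don98} and the spectral sequence for $G_1$, each applied $h$ times. They give
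\begin{gather}
Q_h(\mu)\ot\bar T(b)^{F^h}\cong T((b+2)l_h-2-\mu),\label{tilt}\\
\Ext^i_G(Q_h(\mu)\ot N^{F^h},L(\mu')\ot N'^{F^h})\cong
\begin{cases}\Ext^i_{\bar G}(N,N')&\text{if }\mu=\mu',\\0&\text{otherwise,}\end{cases}\label{lhs}
\end{gather}
for $b\geq0$, $0\leq\mu,\mu'<l_h$ and $\bar G$-modules $N,N'$. As in \ref{sym}, there is an exact sequence
\begin{equation}\label{ses}
0\to\nabla(\mu)\ot\bar\nabla(b)^{F^h}\to\nabla(\mu+bl_h)\to Y_\mu\ot\bar\nabla(b-1)^{F^h}\to0
\end{equation}
for $b\geq1$. Here $Y_\mu$ has the character of $\nabla(l_h-2-\mu)$, and is zero if $\mu=l_h-1$.

From now on, $h$ is maximal with $l_h\leq r$, and $e=l_h$. We write the highest weight of a simple $S(2,r)$-module as $\mu+be$ with $0\leq\mu<e$. Then $b<p$ if $p>0$. So the modules $\bar L(b)$ which occur satisfy $\bar L(b)=\bar\nabla(b)=\bar T(b)$, and there are no extensions between them. The first lemma can also be read off from \cite{DVD}.

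\begin{Lem}\label{good2}
$(1)$ If $(b+2)e-2-\mu\leq r$, then $L(\mu+be)$ is good. Every indecomposable tilting $S(2,r)$-module of highest weight at least $e-1$ is the projective cover of such a module.

$(2)$ If $(b+2)e-2-\mu>r$ and $I(\mu+be)$ has a weight which is at least $e$, then $L(\mu+be)$ is bad.
\end{Lem}
\begin{proof}
Let $e-1\leq m\leq r$ with $m\equiv r\pmod2$. Then $m=(b+2)e-2-\mu$ for a unique pair with $0\leq\mu<e$ and $b\geq0$, and $b<p$ if $p>0$. By \eqref{tilt} and \eqref{lhs}, $T(m)$ has head $L(\mu+be)$, and $\Ext^1(T(m),L)=0$ for all simple $S(2,r)$-modules $L$. This proves (1). In (2), if $L(\mu+be)$ were good, then $I(\mu+be)$ would be one of these modules $T(m)$. Its head would force $m=(b+2)e-2-\mu>r$, which is impossible.
\end{proof}

\begin{Lem}\label{ext2}
Let $M$ be a tilting module with weights at most $e-2$.

$(1)$ If $Y$ has weights at most $e-1$, then $\Ext^i_G(M,Y\ot\bar\nabla(b)^{F^h})=0$ for $i<b$.

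$(2)$ Let $0\leq\mu\leq l-2$. Put $\mu'=\mu$ if $b$ is even and $\mu'=l-2-\mu$ if $b$ is odd. Then $\Ext^b_G(L(\mu'),L(\mu)\ot\bar\nabla(b)^F)\neq0$.
\end{Lem}
\begin{proof}
For $b\geq1$ we have $\Ext^*_G(M,\nabla(\mu+be))=0$. So \eqref{ses} gives
$$\Ext^i_G(M,\nabla(\mu)\ot\bar\nabla(b)^{F^h})\cong\Ext^{i-1}_G(M,Y_\mu\ot\bar\nabla(b-1)^{F^h}).$$
Now (1) follows by induction on $b$ and \ref{shift}. For (2), apply the same isomorphism $b$ times, with $l$ and $F$ in place of $e$ and $F^h$. In this situation $\nabla(\mu)=L(\mu)$, $Y_\mu=L(l-2-\mu)$, and $M=L(\mu')$ is tilting. We arrive at $\Hom_G(L(\mu'),L(\mu'))$.
\end{proof}

\begin{Thm}\label{two}
Assume $r\geq l$, and assume that $l\geq3$ or $r$ is even. Let $e$ be the largest of the numbers $l_h$ which does not exceed $r$. Then
$$\dd S(2,r)=\begin{cases}2&\text{if }r\leq2l-4,\\ 2\lfloor(r+3)/e\rfloor-2&\text{otherwise.}\end{cases}$$
\end{Thm}
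\begin{proof}
The first case is contained in \ref{small}. Assume $r>2l-4$, and put $b_0=\lfloor(r+3)/e\rfloor-1$. We must show that the integer $m$ of \ref{double} is $b_0$.

If $b<b_0$, then $(b+2)e-2-\mu\leq r+1$. The left side has the parity of $r$, so $L(\mu+be)$ is good by \ref{good2}(1). Thus bad simple modules have $b\geq b_0$. An indecomposable tilting module is either projective with a good head, or has weights at most $e-2$. So $m\geq b_0$ by \ref{ext2}(1).

Suppose $b_0\geq1$. Choose $\mu\in\{0,1\}$ with $\mu+b_0e\equiv r\pmod2$. Our hypothesis gives $\mu\leq l-2$ and $b_0e\leq r$, so $\mu+b_0e\leq r$. Since $(b_0+2)e\geq r+4$, the module $L=L(\mu+b_0e)$ is bad by \ref{good2}(2). If $h=1$, then $m\leq b_0$ by \ref{ext2}(2). If $h\geq2$, let
$$M=Q_{h-1}(\mu)\ot\bar L(c)^{F^{h-1}},$$
where $c=0$ for even $b_0$ and $c=p-2$ for odd $b_0$. By \eqref{tilt}, this is a tilting $S(2,r)$-module. By \eqref{lhs} and \ref{ext2}(2) for $\bar G$,
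$$\Ext^{b_0}_G(M,L)\cong\Ext^{b_0}_{\bar G}(\bar L(c),\bar\nabla(b_0)^F)\neq0.$$
So again $m\leq b_0$.

Finally, suppose $b_0=0$. Then $e\leq r\leq2e-4$, and $h\geq2$. Put $e'=l_{h-1}$ and $s=2e-2-r$, so that $2\leq s\leq e-2$. Let $c\leq p-2$ be maximal with $ce'\leq s-2$. Choose $\mu'\in\{0,1\}$ so that $\mu=\mu'+ce'$ has the parity of $s$. Then $\mu<s$.

We claim that $s\leq(c+2)e'-2$. This is clear if $c=p-2$. Otherwise $s\leq(c+1)e'+1$, which is enough if $e'\geq3$. If $e'=2$, then $l=2$, so $r$ and $s$ are even, and the claim again follows. By parity we get $s\leq t$, where $t=(c+2)e'-2-\mu'\leq e-2$.

By \eqref{tilt} and \eqref{lhs}, the tilting module $T(t)$ has head $L(\mu)$. Consider the weight
$$w=2e-2-t=\mu'+(2p-2-c)e'.$$
It satisfies $e\leq w\leq r$. By \eqref{ses}, $\nabla(w)$ contains $L(\mu')\ot\bar\nabla(2p-2-c)^{F^{h-1}}$, and $\bar\nabla(2p-2-c)$ has the quotient $\bar L(c)$. So $L(\mu)$ is a composition factor of $\nabla(w)$, and $w$ is a weight of $I(\mu)$. On the other hand $2e-2-\mu>r$, since $\mu<s$. By \ref{good2}(2), $L(\mu)$ is bad. Hence $m=0$.
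\end{proof}

\begin{Rem}\label{odd}
It remains to consider $l=2$ and odd $r\geq3$. Then every weight is odd, and $Q_1(1)=L(1)$. By \eqref{lhs}, the functor $N\mapsto L(1)\ot N^F$ gives a Morita equivalence between $S(2,r)$ and the product of the classical Schur algebras $\bar S(2,\frac{r-1}2)$ and $\bar S(2,\frac{r-3}2)$. So $\dd S(2,r)$ is the smaller of their dominant dimensions. These are infinite if $p=0$ or the degree is less than $p$. Otherwise they are given by \ref{two}, after further use of this remark when $p=2$.
\end{Rem}

\section{Schur--Weyl duality for little $q$-Schur algebras}

The algebra $\End_{S(n,r)}(V^{\ot r})$ is the image of the Hecke algebra of the symmetric group $\mathfrak S_r$ \cite{DPS}. For $n=2$, Erdmann and Fu \cite{EF} described the endomorphism algebra over the infinitesimal $q$-Schur algebra up to Morita equivalence. We now determine, for every $n$, when the smaller algebras in \eqref{sandwich} have no additional endomorphisms.

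\begin{Thm}
Let $C$ be one of $u_k(n,r)_1$, $\tu_k(n,r)$ and $s_k(n,r)$. Then $\End_C(V^{\ot r})$ is the image of the Hecke algebra if and only if $r\leq n(l-1)$.
\end{Thm}
\begin{proof}
Suppose $r\leq n(l-1)$. By \ref{goodres}, there is a $G$-embedding $\iota$ of $V^{\ot r}$ into a direct sum of modules $I(\sg)$ with $\sg$ restricted. If $f$ is a $C$-endomorphism, then $\iota f$ is a $G$-map by \ref{socle}(2). Hence $f$ is a $G$-map.

Suppose $r>n(l-1)$. By \eqref{sandwich}, it is enough to find an $s_k(n,r)$-endomorphism which is not a $G$-map. By \ref{sym}, $V^{\ot r}$ has a quotient $L(\sg)\ot\bar\nabla(b\ep_1)^F$ with $\sg$ restricted and $b\geq1$. So the simple $s_k(n,r)$-module $L=L(\sg)\ot k_{lb\ep_1}$ is a quotient of $V^{\ot r}$.

The anti-automorphism which defines the duality transposes the matrices indexing the standard basis of $S(n,r)$, so it preserves $s_k(n,r)$ (cf. \cite[\S\S4, 8]{DFW}). The duality preserves characters, and so it fixes simple $s_k(n,r)$-modules. Hence $L$ is also a submodule of $V^{\ot r}$. We obtain an endomorphism with image $L$. The character of $L$ is not symmetric, so this image is not a $G$-submodule.
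\end{proof}

\section{Appendix}

Fang and Koenig \cite{FK} proved the theorem below for algebras of dominant dimension at least two; see \cite{CE} for a relative version. We need it without that hypothesis, so we include a proof. The use of the duality in the last step follows Mazorchuk and Ovsienko \cite{MO}. Taking $A=S(n,r)$ gives \ref{double}.

\begin{Thm}
Let $A$ be a quasi-hereditary $k$-algebra with a duality $^\circ$ fixing the simple modules, and let $T$ be its characteristic tilting module. Let $\sN$ be the category of modules none of whose composition factors has a projective injective hull. Put
$$m=\min\{i\mid\Ext^i_A(T,N)\neq0\text{ for some }N\in\sN\}.$$
Then $\dd A=2m$.
\end{Thm}
\begin{proof}
The minimal injective resolution of $A$ shows that $\dd A$ is the least $i$ such that $\Ext^i_A(N,A)\neq0$ for some $N\in\sN$. By duality, it is also the least $i$ such that $\Ext^i_A(A^\circ,N)\neq0$ for some $N\in\sN$. We may assume that $\sN\neq0$, and then $m$ is finite.

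Let $R$ be the Ringel dual \cite{Ri}, and let $\Phi=\mathrm{RHom}_A(T,-):D^b(A)\to D^b(R)$ be the associated equivalence. The module $T'=\Phi(A^\circ)$ is a tilting $R$-module. The duality fixes each indecomposable summand of $T$. So it induces a duality on $R$-modules, again written $^\circ$, which fixes simple modules and hence fixes $T'$.

Let $Q$ be the sum of the indecomposable projective-injective $A$-modules. These are tilting and self-dual. So $\sN=\{N\mid\Hom_A(Q,N)=0\}$, and $\Phi Q$ is a projective $R$-module. Put $\sN'=\{N'\mid\Hom_R(\Phi Q,N')=0\}$, which is stable under duality. A complex $X$ has cohomology in $\sN$ if and only if $\Phi X$ has cohomology in $\sN'$. For $N\in\sN$, the cohomology of $\Phi N$ lies in degrees at least $m$.

Let $0\neq N'\in\sN'$, put $X=\Phi^{-1}N'$, and let $s$ be maximal with $H^sX\neq0$. Then
$$0\neq\Hom(X,(H^sX)[-s])\cong\Hom(N',\Phi(H^sX)[-s]).$$
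Since $H^sX\in\sN$, this forces $s\leq-m$. Thus $\Phi^{-1}N'$ has cohomology in degrees at most $-m$. Moreover,
\begin{equation}\label{dual}
\Ext^i_R(T',N')\cong\Ext^i_R(N'^\circ,T')\cong\Hom(\Phi^{-1}N'^\circ,A^\circ[i]).
\end{equation}
As $A^\circ$ is an injective cogenerator, this group is nonzero exactly when $H^{-i}(\Phi^{-1}N'^\circ)\neq0$. In particular it vanishes for $i<m$.

For $N\in\sN$, consider the spectral sequence
$$\Ext^s_R(T',H^t\Phi N)\Rightarrow\Ext^{s+t}_A(A^\circ,N).$$
Its terms vanish unless $s,t\geq m$. Hence $\dd A\geq2m$, and
$$\Ext^{2m}_A(A^\circ,N)\cong\Ext^m_R(T',N'),\qquad\text{where }N'=H^m\Phi N.$$
Choose $N$ with $N'\neq0$. A simple submodule of $N'$ is also a quotient of $N'^\circ$. Therefore
$$0\neq\Hom_R(N'^\circ,N')\cong\Hom(N'^\circ,\Phi N[m])\cong\Hom_A(H^{-m}(\Phi^{-1}N'^\circ),N).$$
By \eqref{dual}, we get $\Ext^m_R(T',N')\neq0$. Hence $\dd A=2m$.
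\end{proof}

\end{document}
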